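# ON THE DRIVEN PROCESS OF AN INFINITE PARTICLE SYSTEM CONDITIONED ON A LARGE DEVIATION

Claude

*Autonomous unpublished manuscript*

A finite Markov chain conditioned on an atypical time average behaves like a Doob transform, called the driven process. We construct the driven dynamics in infinite volume for every translation invariant particle system on $\mathbb Z^d$ with finite range and finite spin space. Vanishing rates, conservation laws and dynamical phase transitions are allowed. We show that all thermodynamic limits solve one martingale problem, whose rates are limits of explicit local Doob transforms. For spin flip systems with positive rates, and for the driven chains of reversible systems, we prove that the limits satisfy an infinite volume Bellman equation and are Markov processes. Finally, we identify the limits by a variational formula. It shows that every first order dynamical transition has a static order parameter.

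**1. Introduction.** The subject of this paper is the infinite volume limit of the ergodic Bellman equation

$$
\sum_j c_j(\eta)\big(e^{kg_j(\eta)+W(\eta+j)-W(\eta)}-1\big)+k\sum_x f(\tau_x\eta)=\lambda. \tag{1.1}
$$

Here $\eta$ is a spin configuration on a lattice, $c_j(\eta)$ is the rate of a local move $\eta\to\eta+j$, and $\tau_x$ is the shift. The functions $f$ and $g_j$ are local, $k$ is real, and the unknown is the pair $(W,\lambda)$. The equation governs the large deviations of

$$
A=\int_0^T\sum_x f(\tau_x\eta_t)\,dt+\sum_{\text{jumps }(j,t)}g_j(\eta_{t-}), \tag{1.2}
$$

which may be an energy, an activity or a current. For a finite irreducible system, (1.1) is a Perron–Frobenius problem for $e^W$. Conditioned on $A/T\approx\lambda'(k)$, the system behaves for large $T$ like the Markov chain with rates

$$
c_j(\eta)\,e^{kg_j(\eta)+W(\eta+j)-W(\eta)}. \tag{1.3}
$$

This chain is the *driven process* (cf. [4, 5, 13]).

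When the number of sites tends to infinity, $W$ and $\lambda$ diverge and the spectral gap may close. The problem is whether the rates (1.3) keep a meaning, and whether the conditioned system becomes a Markov process with these rates. Jack and Sollich [14] discuss the first question in terms of the range of the effective interaction $W$. There are three obstacles. Several dynamical phases can coexist [10]. The rates (1.3) can have long range [19]. Also, the limit is a space-time Gibbs field, and such fields need not be Markov across an infinite boundary [12].

Dai Pra [6] proved a space-time large deviation principle for spin flip systems with positive rates, and [7] gives a space-time Gibbs variational principle for lattice diffusions. These results describe conditioned systems as entropy minimizers, without producing their dynamics. Expansions for $W$ are available in perturbative regimes (cf. [17]). Large volume limits with finitely many macroscopic variables are studied in [3]. We know of no earlier construction of the driven dynamics for general lattice systems and arbitrary $k$.

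We shall give such a construction, in the following steps.

In Section 2 we average the translates of a solution in a box of radius $R$. This gives a local supersolution of (1.1), and proves that $\lambda$ per site has a limit $\psi(k)$.

In Section 3 we show that the rates of the conditioned, tilted and driven systems are close in mean to the local rates $c^R$ given by this supersolution. As $R\to\infty$ we obtain one family of rates $c^*$, common to all phases. Every thermodynamic limit solves the martingale problem for $c^*$. This holds for every finite range system.

In Section 4 we prove the Markov property and give a series for the transition semigroup. This covers all three ensembles for spin flip systems with positive rates, reversible or not. It also covers the driven chains of reversible systems with time symmetric observables, including constrained and conservative ones. For the remaining systems, such as asymmetric exclusion, we obtain the martingale problem but do not prove the Markov property.

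In Section 5 we represent $\psi$ as a maximum over invariant measures and identify the maximizers with the phases.

We end by naming the known ideas that enter the proofs. Kaise and Sheu [16], Sections 2 and 5, characterize the ergodic constant of a diffusion by supersolutions and use that convex combinations of solutions are supersolutions. The dual formula goes back to [8]. Lemma 4.2 is a form of the principle that zero specific relative entropy preserves local conditional laws [9]. Entropy is applied to global Markov properties in [11]. The commutator count in Section 4 is the standard one for quantum spin systems ([2], Section 6.2.1).

**2. The ergodic constant per site.** We label the spin space as $S=\mathbb Z/s\mathbb Z$ and put $E=S^{\mathbb Z^d}$, $(\tau_x\eta)(y)=\eta(x+y)$ and $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$. Distances are taken in the maximum norm.

Fix $r\ge1$. A *move* is a nonzero $j\in E$ whose support has diameter at most $r$. Its *anchor* $x(j)$ is the lexicographically first site of the support. The finite set of moves anchored at $0$ is denoted by $\mathcal M_0$. For a local function $w$ we define the finite sum

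$$
D_jw(\eta)=\sum_x\big[w(\tau_x(\eta+j))-w(\tau_x\eta)\big].
$$

The first of the following conditions is always assumed. The other two are used only where stated.

(A1) The functions $c_j\ge0$ and $g_j$ depend on the spins in $x(j)+\Lambda_r$, and $f$ on those in $\Lambda_r$. They are covariant: $c_{\tau_xj}(\tau_x\eta)=c_j(\eta)$, and likewise for $g$.

(A2) $c_j>0$ everywhere if $j$ changes one spin, and $c_j\equiv0$ otherwise.

(A3) For some $\varphi$ depending on the spins in $\Lambda_r$,

$$
c_j(\eta)=c_{-j}(\eta+j)e^{2D_j\varphi(\eta)},\qquad g_j(\eta)=g_{-j}(\eta+j).
$$

We write $b_j=c_je^{kg_j}$ and $v=kf-\sum_{j\in\mathcal M_0}c_j$. Constants $C$ depend on the model and are locally uniform in $k$.

Let $n>3r$ and $\partial_n=\Lambda_n\setminus\Lambda_{n-3r}$. A move is a *bulk move* if its support meets $\Lambda_{n-3r}$, and a *boundary move* if it is supported in $\partial_n$. The *open system* on $\Lambda_n$ makes bulk moves at the rates $c_j$, and every boundary move at rate $1$. Its observable (1.2) counts the bulk jumps and the sites $x\in\Lambda_{n-r}$. The *periodic system* is the original model on the torus $\Lambda_n$. By a finite system we mean the open one, or either one if (A2) or (A3) holds.

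Let $P_{n,T}$ be its law on $[0,T]$, started from the uniform distribution, and let $\mathcal H_n$ be its tilted generator. Thus

$$
Z_{n,T}(k)=E[e^{kA}]=s^{-|\Lambda_n|}\sum_{\eta,\eta'}e^{T\mathcal H_n}(\eta,\eta').
$$

For $\kappa\ge0$ we introduce

$$
\mathcal H_n^\kappa F(\eta)=\sum_{\text{bulk}}b_j(\eta)F(\eta+j)+\kappa\sum_{\text{boundary}}F(\eta+j)+\sum_{x\in\Lambda_{n-r}}v(\tau_x\eta)F(\eta).
$$

Up to a diagonal term $O(n^{d-1})$, $\mathcal H_n$ equals $\mathcal H_n^1$ in the open case. In the periodic case it equals, with the same error, $\mathcal H_n^0$ plus $O(n^{d-1})$ moves in $\partial_n$ with bounded nonnegative weights.

For a matrix $\mathcal H$ with nonnegative off-diagonal entries, let $\lambda(\mathcal H)$ be the largest real eigenvalue. It increases with the entries. For every $\Psi>0$ it lies between the minimum and the maximum of $\mathcal H\Psi/\Psi$. The entries of $e^{T\mathcal H}$ are total weights of paths, the weight being the product of the jump entries times the exponential of the integrated diagonal. By Hölder's inequality, $\lambda(\mathcal H_n)$ is convex in $k$, and $\lambda_n^\kappa=\lambda(\mathcal H_n^\kappa)$ is convex in $\log\kappa$.

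Put $K=1+|\mathcal M_0||\Lambda_r|\max b$. For $R>3r$ choose $\Psi_R>0$ with

$$
\mathcal H_R^K\Psi_R\le(\lambda_R^K+1)\Psi_R.
$$

We take the Perron eigenfunction if $\mathcal H_R^K$ is irreducible, and $(\lambda_R^K+1-\mathcal H_R^K)^{-1}1$ otherwise. Define

$$
w_R=\frac{\log\Psi_R}{|\Lambda_{R+r}|},\qquad c_j^R=b_je^{D_jw_R},\qquad G_R=v+\sum_{j\in\mathcal M_0}c_j^R. \tag{2.1}
$$

LEMMA 2.1. *There are numbers $\theta_R=\lambda_R^K/|\Lambda_R|+O(1/R)$ such that $\int G_R\,d\mu\le\theta_R$ for every translation invariant probability measure $\mu$. Moreover, $U=\sum_{x\in\Lambda_{n-R-3r}}w_R\circ\tau_x$ satisfies*

$$
e^{-U}\mathcal H_ne^U\le\theta_R|\Lambda_n|+C_Rn^{d-1}, \tag{2.2}
$$

*and the same holds for $\mathcal H_n^K$.*

PROOF. For $y\in\Lambda_{R+r}$ set

$$
e_y(\eta)=v(\tau_y\eta)+\sum_{x(j)=y}b_j(\eta)\frac{\Psi_R(\eta+j)}{\Psi_R(\eta)}.
$$

A move in $\mathcal M_0$ changes $\Psi_R\circ\tau_x$ only if $x\in\Lambda_{R+r}$. Jensen's inequality therefore gives

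$$
G_R\le|\Lambda_{R+r}|^{-1}\sum_y e_y\circ\tau_{-y}. \tag{2.3}
$$

If a move is not a bulk move of $\Lambda_R$, its restriction to $\Lambda_R$ is a boundary move or zero. Each boundary move arises from at most $|\mathcal M_0||\Lambda_r|$ moves. Only $O(R^{d-1})$ moves anchored in $\Lambda_{R+r}$ restrict to zero. Hence

$$
\sum_ye_y\le\frac{\mathcal H_R^K\Psi_R}{\Psi_R}+CR^{d-1}\le\lambda_R^K+1+CR^{d-1}=:|\Lambda_{R+r}|\theta_R.
$$

Since $\lambda_R^K=O(R^d)$, $\theta_R$ has the stated form. Integration of (2.3) gives the first inequality. Summation of its translates gives

$$
\sum_{x\in\Lambda_n}G_R\circ\tau_x\le\theta_R|\Lambda_n|+C_Rn^{d-1}.
$$

Finally, $U(\eta+j)-U(\eta)=D_jw_R(\eta)$ when $x(j)\in\Lambda_{n-2R-4r}$. The other moves contribute at most $C_Rn^{d-1}$, which proves (2.2). $\square$

For positive rates we need a gradient bound that does not depend on the volume. We state it in the generality required in Section 4.

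Consider a finite set $J$ of moves whose weights lie in $[1/C,C]$ and have the range in (A1). The diagonal term is a sum of uniformly bounded functions, one for each site $x$, depending on the spins in $x+\Lambda_r$. The jump times of the moves in a subset $J'$ are prescribed. For $F\ge0$, let $\Psi(t,\eta)$ be the total weight of the paths on $[t,T]$ that start at $\eta$, each multiplied by $F(\eta_T)$. If $\Psi(t,\eta)>0$, the normalized weight is a law with a density with respect to independent unit Poisson processes $N_j$, $j\in J\setminus J'$. For a unit interval $I\subset(t,T]$ put

$$
\beta_j(I)=\sum_{i\in J'}2^{-|x(i)-x(j)|/2r}N_i(I).
$$

LEMMA 2.2. *For $j\in J\setminus J'$ and $t\le T-1$,*

$$
E[N_j(I)]\le C(1+\beta_j(I)),\qquad \Psi(t,\eta+j)\le e^{C(1+\beta_j((t,t+1]))}\,\Psi(t,\eta).
$$

PROOF. Write $i\sim j$ if $i\ne j$ and $|x(i)-x(j)|\le2r$, and let $M=\sum_{i\sim j}N_i(I)$. Condition on all points except those of $N_j$ in $I$, and on $N_j(I)$ modulo $s$. This fixes the path outside $I$. Up to a constant, the conditional weight lies between $C^{-1-M-N_j(I)}$ and $C^{1+M+N_j(I)}$. We bound the normalization from below by the event $N_j(I)<s$. The conditional mean of $e^{\vartheta N_j(I)}$ is then at most $C_\vartheta C^{2M}$ for each $\vartheta>0$.

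By Jensen's inequality the means $\bar N_i=E[N_i(I)]$, which are finite, satisfy

$$
\bar N_j\le C'_\vartheta+\frac{2\log C}{\vartheta}\sum_{i\sim j}\bar N_i.
$$

Choose $\vartheta$ so that the coefficients in the sum add up to at most $1/2$. Iterating, and stopping at moves in $J'$, gives the first bound.

Now let $I=(t,t+1]$. Given a path from $\eta+j$, start it at $\eta$ instead and insert the move $j$ at a time $u\in I$. The path after $u$ is unchanged, and the weight is multiplied by at least $C^{-1-M-N_j(I)}$. We use Mecke's formula

$$
E\sum_{u\in N\cap I}\Phi(N)=\int_IE\,\Phi(N+\delta_u)\,du,
$$

with $\Phi$ equal to the weight divided by $N_j(I)$. It gives

$$
\Psi(t,\eta)\ge\Psi(t,\eta+j)\,E\bigg[\frac{C^{-1-M-N_j(I)}}{N_j(I)+1}\bigg],
$$

the last mean being under the normalized law from $\eta+j$. Jensen's inequality and the first bound complete the proof. $\square$

THEOREM 2.3. *There is a convex function $\psi$ such that, locally uniformly in $k$,*

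$$
\psi(k)=\lim_{n\to\infty}\frac{\lambda(\mathcal H_n)}{|\Lambda_n|}=\lim_{n,T\to\infty}\frac{\log Z_{n,T}(k)}{T|\Lambda_n|}.
$$

*The numbers $\varepsilon_R=\theta_R-\psi(k)$ are nonnegative and tend to $0$. Under* (A2) *or* (A3), *$\varepsilon_R\le C/R$ and $\lambda_n^0/|\Lambda_n|\to\psi(k)$. Under* (A2), *also $c_j^R\le C$.*

PROOF. By (2.2), $\limsup_n\lambda_n^K/|\Lambda_n|\le\theta_R$ for every $R$. So $\lambda_n^K/|\Lambda_n|$ converges to a limit $\psi$, and $0\le\varepsilon_R\to0$. Since $|U|\le C_R|\Lambda_n|$, (2.2) also bounds both upper limits in the statement by $\psi$. As $Z_{n,T}\ge s^{-|\Lambda_n|}e^{T\lambda(\mathcal H_n)}$, it remains to bound $\lambda(\mathcal H_n)$ from below.

In the open case, convexity and the row sum bound give, for $0<\vartheta<1$,

$$
\lambda_n^K\le(1-\vartheta)\lambda_n^1+\vartheta C\big(|\Lambda_n|+K^{1/\vartheta}n^{d-1}\big).
$$

Let $n\to\infty$ and then $\vartheta\to0$.

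Under (A2) or (A3) we claim that

$$
\lambda_n^0\le\lambda_n^K\le\lambda_n^0+Cn^{d-1}. \tag{2.4}
$$

Under (A2), apply Lemma 2.2 to $\mathcal H_n^K$ with $J'=\varnothing$ and $F=\Psi_n$. It gives $\Psi_n(\eta+j)\le C\Psi_n(\eta)$ for all moves of this operator. Thus $\mathcal H_n^0\Psi_n\ge(\lambda_n^K-Cn^{d-1})\Psi_n$, and also $c_j^R\le C$. Under (A3), conjugation by $\exp\sum_{x\in\Lambda_{n-r}}\varphi\circ\tau_x$ makes $\mathcal H_n^0$ symmetric, while the boundary part has operator norm $O(n^{d-1})$. This proves (2.4), which settles the periodic case.

To estimate $\varepsilon_R$, tile a large box by translates of $\Lambda_R$ and keep only the bulk moves of the tiles. This gives $\psi\ge\lambda_R^0/|\Lambda_R|-C/R$, and (2.4) yields $\varepsilon_R\le C/R$. Local uniformity in $k$ follows from convexity. $\square$

**3. Construction of the driven dynamics.**

3.1. *The ensembles.* Let $T_n\to\infty$, $V_n=T_n|\Lambda_n|$, $P_n=P_{n,T_n}$ and $Z_n=Z_{n,T_n}$. The *tilted ensemble* is $P_n^k=e^{kA}P_n/Z_n(k)$. We call a sequence of path laws $Q_n$ *optimal at $k$* if its relative entropy satisfies

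$$
\operatorname{Ent}(Q_n|P_n^k)=o(V_n).
$$

To define a *driven chain*, choose a communicating class on which $\mathcal H_n$ has Perron eigenvalue $\lambda(\mathcal H_n)$. Let $\Psi$ be the corresponding eigenfunction, extended by zero. The driven chain is the stationary chain on this class with rates $\mathcal H_n(\eta,\eta')\Psi(\eta')/\Psi(\eta)$. For an irreducible system these are the rates (1.3).

LEMMA 3.1. *The following sequences are optimal at $k$.*

(i) *Tilted ensembles and driven chains with parameters $k_n\to k$.*

(ii) *The laws $P_n(\,\cdot\mid|A/V_n-a|\le\alpha_n)$, where $\alpha_n\to0$ slowly enough, if $\psi$ is differentiable at $k$ and $a=\psi'(k)$. Under* (A2), *any $a$ in the subdifferential $\partial\psi(k)$ is allowed.*

PROOF. (i) A driven chain with invariant law $\mu_n$ has density

$$
s^{|\Lambda_n|}\mu_n(\eta_0)\frac{\Psi(\eta_{T_n})}{\Psi(\eta_0)}e^{-T_n\lambda(\mathcal H_n)}Z_n(k_n)
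$$

with respect to $P_n^{k_n}$. Hence $\operatorname{Ent}(Q_n|P_n^{k_n})=o(V_n)$ in both cases. The entropy inequality, with the parameters $k_n\pm1$, gives $E_{Q_n}A=O(V_n)$. Replacing $k_n$ by $k$ changes the entropy by

$$
(k_n-k)E_{Q_n}A+\log Z_n(k)-\log Z_n(k_n)=o(V_n).
$$

(ii) Let $\mathcal E_n$ be the conditioning event. The density with respect to $P_n^k$ is at most $e^{2|k|\alpha_nV_n}/P_n^k(\mathcal E_n)$. It suffices to show that $P_n^k(\mathcal E_n)=e^{-o(V_n)}$. In the differentiable case, Chernoff's bound gives $P_n^k(\mathcal E_n)\to1$.

Under (A2), take points of differentiability $k^-<k<k^+$ and write $a$ as a convex combination of $\psi'(k^\pm)$. Split the time interval in the same proportion. By the preceding case, the values $\psi'(k^\pm)$ cost $k^\pm\psi'(k^\pm)-\psi(k^\pm)$ per unit of space-time volume under $P_n$. The two pieces can be joined in unit time, since any configuration leads to any other in at most $|\Lambda_n|$ jumps with probability at least $e^{-C|\Lambda_n|}$. As $k^\pm\to k$ the total cost tends to $ka-\psi(k)$, which is the required estimate. $\square$

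3.2. *Locality of the rates and the limit process.* We view $Q_n$ from a uniformly chosen point of

$$
\Lambda_{n-\sqrt n}\times\big[\sqrt{T_n},\,T_n-\sqrt{T_n}\big].
$$

The mean for the shifted path is denoted by $\langle\cdot\rangle_n$. A *limit process at $k$* is a subsequential weak limit, in the Skorokhod space $D(\mathbb R,E)$, of these shifted laws for an optimal sequence. It is invariant under space and time shifts. We write $\mathcal F_t=\sigma(\eta_u,u\le t)$.

Let $\ell(q,c)=q\log(q/c)-q+c$. We recall the following fact [15, 18]. If $Q$ has finite entropy relative to a finite Markov chain $P'$ with rates $c'_j$, then the jumps have predictable intensities $q_j(t)$ under $Q$. Moreover, $\operatorname{Ent}(Q|P')$ equals the relative entropy of the initial laws plus $E_Q\int\sum_j\ell(q_j,c'_j)\,dt$.

LEMMA 3.2. *Let $q_j$ be the intensities of an optimal sequence, and put $G=v+\sum_{j\in\mathcal M_0}b_j$. Then*

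$$
E_{Q_n}\int_0^{T_n}\sum_{\text{bulk}}\ell(q_j,b_j)\,dt\le V_n\big(\langle G\rangle_n-\psi(k)+o(1)\big). \tag{3.1}
$$

*For every move $j$ and every fixed time $u$,*

$$
\limsup_{n\to\infty}\big\langle|q_j(u)-c_j^R(\eta_u)|\big\rangle_n\le C\sqrt{\varepsilon_R}. \tag{3.2}
$$

PROOF. Let $P^U$ be the chain with uniform initial law and rates $\mathcal H_n(\eta,\eta')e^{U(\eta')-U(\eta)}$. Its logarithmic density with respect to $P_n$ is

$$
kA+U(\eta_{T_n})-U(\eta_0)-\int_0^{T_n}e^{-U}\mathcal H_ne^U\,dt.
$$

Therefore

$$
\operatorname{Ent}(Q_n|P^U)=\operatorname{Ent}(Q_n|P_n^k)-\log Z_n+E_{Q_n}\Big[U(\eta_0)-U(\eta_{T_n})+\int_0^{T_n}e^{-U}\mathcal H_ne^U dt\Big]. \tag{3.3}
$$

The choice $U=0$ gives (3.1). In particular the intensities are uniformly integrable.

With $U$ from Lemma 2.1, the right side of (3.3) is at most $V_n(\varepsilon_R+o(1))$. Away from the boundary $P^U$ has the rates $c_j^R$, so $\limsup_n\langle\ell(q_j,c_j^R)\rangle_n\le\varepsilon_R$. Since $(\sqrt q-\sqrt c)^2\le\ell(q,c)$, we have

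$$
|q-c|\le2\sqrt{q\,\ell(q,c)}+\ell(q,c).
$$

The Cauchy–Schwarz inequality gives (3.2). $\square$

Fix a sequence $R_i\to\infty$ with $\sum_i\sqrt{\varepsilon_{R_i}}<\infty$. We define the *driven rates* by

$$
c_j^*=\lim_{i\to\infty}c_j^{R_i}
$$

where this limit exists and is finite, and by $0$ elsewhere. They are covariant Borel functions, defined without reference to an ensemble or a phase. Put

$$
L^*F(\eta)=\sum_jc_j^*(\eta)\big[F(\eta+j)-F(\eta)\big].
$$

THEOREM 3.3. *Every optimal sequence has a subsequence that converges to a limit process. If $Q$ is any limit process at $k$ and $\mu$ is the law of $\eta_0$, then*

$$
\int|c_j^*-c_j^R|\,d\mu\le C\sqrt{\varepsilon_R}. \tag{3.4}
$$

*For every local $F$, the process $F(\eta_t)-\int_0^tL^*F(\eta_u)\,du$, $t\ge0$, is a $(Q,\mathcal F_t)$-martingale.*

PROOF. Fix a finite set of sites and a bounded time interval. Let $\bar q$ be the total intensity of the moves that touch these sites. For a stopping time $\sigma$, the probability of such a move in $(\sigma,\sigma+h]$ is at most

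$$
Mh+\Big\langle\int\bar q\,1_{\{\bar q>M\}}\,du\Big\rangle_n.
$$

By uniform integrability, Aldous' criterion [1] gives tightness.

Since $c_j^R$ is local, (3.2) implies $\int|c_j^R-c_j^{R'}|\,d\mu\le C(\sqrt{\varepsilon_R}+\sqrt{\varepsilon_{R'}})$. Hence $c_j^{R_i}$ converges $\mu$-a.e. and in $L^1(\mu)$, and (3.4) follows.

Let $\Xi$, with $|\Xi|\le1$, be a function of finitely many spins at finitely many times $u\le0$. Let $L^R$ be the generator with rates $c^R$. The stationary law $Q$ has no fixed jump times, so (3.2) gives

$$
\Big|E_Q\Big[\Xi\Big(F(\eta_t)-F(\eta_0)-\int_0^tL^RF(\eta_u)\,du\Big)\Big]\Big|\le C_Ft\sqrt{\varepsilon_R}.
$$

Let $R\to\infty$ and use (3.4) and stationarity. $\square$

**4. The Bellman equation and the Markov property.** The rates $c^*$ can be discontinuous and unbounded (Example 4.5). The usual uniqueness theorems for particle systems are therefore not available. We shall obtain the Markov property from an infinite volume form of (1.1).

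Define the operators $B_jF=b_jF(\cdot+j)$. For a word $\mathbf j=(j_1,\dots,j_p)$ and a family of rates $q$, put

$$
B_{\mathbf j}=B_{j_1}\cdots B_{j_p},\qquad q_{\mathbf j}(\eta)=\prod_{i=1}^pq_{j_i}(\eta+j_1+\dots+j_{i-1}).
$$

Let $\mathfrak A$ be the algebra of finite sums $O=\sum F_{\mathbf j}B_{\mathbf j}$ with local coefficients, the empty word being allowed. Set

$$
\rho_O[q]=\sum F_{\mathbf j}\,q_{\mathbf j},\qquad \delta O=\sum_j[B_j,O]+\sum_x[v\circ\tau_x,O].
$$

Only finitely many commutators are nonzero, so $\delta O\in\mathfrak A$.

If $q_j=b_j\Psi(\cdot+j)/\Psi$, then $\rho_O[q]=O\Psi/\Psi$. In particular $\rho_O[c^R]$ does not depend on the way $O$ is written. If $\mathcal H_n\Psi=\lambda\Psi$, $L$ is the generator of the driven chain and $O$ acts away from the boundary, then

$$
L\rho_O[q]=\Psi^{-1}(\mathcal H_n-\lambda)O\Psi=\rho_{\delta O}[q]. \tag{4.1}
$$

For $O=B_j$, this says that the left side of (1.1) is unchanged by an allowed move $j$. The divergent constant $\lambda$ has disappeared.

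THEOREM 4.1. *Let $Q$ be a limit process at $k$ with marginal $\mu$. Assume either* (A2), *or that* (A3) *holds and $Q$ is a limit of periodic driven chains. Write $\rho_O=\rho_O[c^*]$.*

(i) *For every $O\in\mathfrak A$, $\rho_O[c^R]\to\rho_O$ in $\mu$-probability, and*

$$
\rho_O(\eta_t)-\int_0^t\rho_{\delta O}(\eta_u)\,du\quad\text{is a }(Q,\mathcal F_t)\text{-martingale}. \tag{4.2}
$$

*Also $\int c^*_{\mathbf j}\,d\mu\le C^p$ for words of length $p$.*

(ii) *$Q$ is a Markov process. There is $t_0>0$ such that, for all local $F$ and $0\le t<t_0$,*

$$
E_Q[F(\eta_t)\mid\mathcal F_0]=\sum_{p\ge0}\frac{t^p}{p!}\rho_{\delta^pF}(\eta_0)\qquad\text{in }L^1. \tag{4.3}
$$

*Two such limit processes with the same marginal coincide.*

We prove (i) separately in the two cases. Under (A2), a general optimal sequence satisfies no exact identity like (4.1). We first reduce it to ensembles that do.

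Consider a block $\Lambda_m\times(0,m)$ deep inside a finite system. Let $\gamma_m^\omega$ be the conditional law of the path in the block under the tilted ensemble, given the path $\omega$ outside. It depends only on the initial and final states in $\Lambda_m$ and on the path in the shell $\Lambda_{m+2r}\setminus\Lambda_m$. Call $\omega$ *good* if this shell has at most $m^{d+1/2}$ flips during $(0,m)$. We write $\langle\cdot\rangle_m^\omega$ for the average of Section 3.2 under $\gamma_m^\omega$.

LEMMA 4.2. *Assume* (A2). *Let $Y$ be a bounded function of finitely many spins during a bounded time interval, continuous almost surely under a limit process $Q$. Then*

$$
E_QY\le\limsup_{m\to\infty}\ \sup_{\omega\text{ good}}\langle Y\rangle_m^\omega.
$$

PROOF. Fix a large $m$ and call the supremum $y_m$. Fill the averaging region of $Q_n$ with $\nu_n$ blocks, consecutive in time and separated in space by corridors of width $2r$. Under $P_n^k$ the blocks are conditionally independent given their complement. Let $\bar Y_b$ be the average of the shifts of $Y$ over the averaging region of block $b$. By Hoeffding's inequality, for each $\epsilon>0$,

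$$
P_n^k\Big(\sum_{b\text{ good}}(\bar Y_b-y_m)>\epsilon\nu_n\Big)\le e^{-c\nu_n}
$$

with some $c>0$. Since $\operatorname{Ent}(Q_n|P_n^k)=o(\nu_n)$, the $Q_n$-probability of this event tends to zero.

By (3.2) and the bound $c_j^R\le C$, we have $\langle(q_j-C)^+\rangle_n\to0$. So the mean number of flips per shell is at most $Cm^d+o(1)$. The expected fraction of bad blocks is therefore $O(m^{-1/2})$ in the limit. The fraction of space-time outside the averaging regions of the blocks is of the same order. Hence $E_QY\le y_m+\epsilon+O(m^{-1/2})$. $\square$

LEMMA 4.3. *Theorem* 4.1(i) *holds under* (A2).

PROOF. Take any sequence of good $\omega$, with $m\to\infty$. We first show that $\gamma_m^\omega$ is optimal for the periodic system on $\Lambda_m$ with $T_m=m$.

Let $N'$ be the number of flips in $\partial_m$. Lemma 2.2, with the shell flips prescribed, gives $E[N']\le Cm^{d+1/2}$. The path weight defining $\gamma_m^\omega$ and the periodic weight differ by a factor of at most $\exp C(N'+m^{d+1/2})$.

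To bound the normalization $Z^\omega$ from below, let $(\zeta,\zeta')$ index the largest entry of $e^{(m-2)\mathcal H_m^0}$. Keep only the paths that reach $\zeta$ at time $1$, go to $\zeta'$ by bulk flips, and reach the final state during the last unit of time. In the first and last units, let each site flip at most once. This gives

$$
\log Z^\omega\ge(m-2)\lambda_m^0-Cm^{d+1/2}=m|\Lambda_m|\big(\psi(k)-o(1)\big).
$$

Fixing the initial state costs $|\Lambda_m|\log s$. With Theorem 2.3, these estimates prove optimality.

The law $\gamma_m^\omega$ is Markov with rates $q_j(t,\eta)=b_j\Psi(t,\eta+j)/\Psi(t,\eta)$. Its marginal $\mu_t$ is proportional to $\Psi(t,\cdot)$ times the analogous function for reversed time. Apply Lemma 2.2 to both functions. For $1\le t\le m-1$ and flips $j$ at distance at least $\sqrt m/2$ from the shell, we obtain

$$
q_j(t,\eta)\le C,\qquad \mu_t(\eta+j)\le C\mu_t(\eta).
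$$

Thus (3.2) extends to every finitely supported $\zeta\in E$:

$$
\limsup_m\ \sup_{\omega\text{ good}}\big\langle|q_j(u,\eta_u+\zeta)-c_j^R(\eta_u+\zeta)|\big\rangle_m^\omega\le C_\zeta\sqrt{\varepsilon_R}. \tag{4.4}
$$

Lemma 4.2 with $Y=|c_j^R-c_j^{R'}|(\eta_0+\zeta)$ now shows that $c_j^R(\cdot+\zeta)$ converges in $L^1(\mu)$, and almost everywhere along $R_i$. By definition the limit is $c_j^*(\cdot+\zeta)$. All factors are bounded by $C$. So $c^*_{\mathbf j}\le C^p$, and $\rho_O[c^R]\to\rho_O$ in $L^1(\mu)$.

Between shell flips, $\Psi$ solves $(\partial_t+\mathcal H(t))\Psi=0$, where $\mathcal H(t)$ is the tilted operator with the current shell. At a shell flip, $\Psi$ is multiplied by a positive function of the spins near the shell. If $O$ acts far from the shell, it commutes with this function and $[\mathcal H(t),O]=\delta O$. Hence $O\Psi/\Psi$ is continuous in $t$ for fixed $\eta$. The computation (4.1) then shows that

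$$
M_t[q]=\rho_O[q](t,\eta_t)-\rho_O[q](0,\eta_0)-\int_0^t\rho_{\delta O}[q](u,\eta_u)\,du
$$

is a martingale for each shift in the averaging region.

Take $\Xi$ as in the proof of Theorem 3.3. Then $\langle\Xi M_t[q]\rangle_m^\omega=0$ for large $m$. By (4.4) and Lemma 4.2, applied to $\pm\Xi M_t[c^R]$,

$$
\big|E_Q\big[\Xi M_t[c^R]\big]\big|\le C_{O,t}\sqrt{\varepsilon_R}.
$$

Letting $R\to\infty$ proves (4.2). $\square$

LEMMA 4.4. *Theorem* 4.1(i) *holds under* (A3) *for limits of periodic driven chains.*

PROOF. By reversibility the communicating classes are closed, so (4.1) applies. The coefficients at $k_n$ converge uniformly to those at $k$, and we do not distinguish them. The invariant law $\mu_n$ is proportional to $\pi\Psi^2$, where $\pi=\exp(2\sum_x\varphi\circ\tau_x)$. Each move changes $\pi$ by a bounded factor. Hence, for words of length $p$,

$$
\|q_{\mathbf j}\|_{L^2(\mu_n)}\le C^p. \tag{4.5}
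$$

Suppose that $b_j(\eta)>0$, so that also $b_{-j}(\eta+j)>0$. Let $\sigma$ be the first time of a move anchored within $2r$ of $x(j)$. Consider the paths from $\eta+j$ whose first such move is $-j$, at a time $u<1$. Deleting this move gives the paths from $\eta$ with $\sigma>u$, and changes the weight by a bounded factor. Therefore

$$
\Psi(\eta+j)\ge C^{-1}\Psi(\eta)\int_0^1Q_n(\sigma>u\mid\eta_0=\eta)\,du.
$$

By stationarity and (4.5), $Q_n(\sigma\le u)\le Cu$. Markov's inequality then shows that the set where $b_j>0$ and $\Psi(\eta+j)<\epsilon\Psi(\eta)$ has $\mu_n$-measure at most $C\epsilon$. It follows that, for every set $\Gamma$ and $\epsilon>0$,

$$
\mu_n\{b_j(\eta)>0,\ \eta+j\in\Gamma\}\le C\epsilon+C\epsilon^{-2}\mu_n(\Gamma). \tag{4.6}
$$

This inequality passes to $\mu$, first for cylinder sets and then for Borel sets.

Apply (4.6) successively along a word $\mathbf j$. On $\{b_{\mathbf j}>0\}$, each factor of $q_{\mathbf j}$ is tight. By (3.2), its difference from the corresponding factor of $c^R_{\mathbf j}$ tends to zero in probability as $n\to\infty$ and then $R\to\infty$. Off this set both products vanish. In the same way, (3.4) gives $c^R_{\mathbf j}\to c^*_{\mathbf j}$ in $\mu$-probability.

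Since $c^R_{\mathbf j}$ is local, $(\Xi,q_{\mathbf j}(\eta_u))$ converges in law to $(\Xi,c^*_{\mathbf j}(\eta_u))$. By (4.5) the means of the products converge as well, and $\int c^*_{\mathbf j}\,d\mu\le C^p$. We can therefore pass to the limit in the martingale identity given by (4.1). $\square$

PROOF OF THEOREM 4.1. It remains to prove (ii). Let $F$ depend on $N$ spins. Each commutator with a $B_j$ or a translate of $v$ adds at most $C$ sites to the support. So the number of nonzero nested commutators in $\delta^pF$ is at most

$$
C^p(N+Cp)^p\le p!\,C^pe^{N+Cp}.
$$

Each of them is a sum of $2^p$ terms $F'B_{\mathbf j}$, where $\|F'\|_\infty\le C^p\|F\|_\infty$ and $\mathbf j$ has length at most $p$. By (i),

$$
\|\rho_{\delta^pF}\|_{L^1(\mu)}\le e^N\|F\|_\infty\,p!\,t_0^{-p},
$$

with $t_0>0$ independent of $F$.

Iterate (4.2), starting from $\rho_F=F$. After $p$ steps we have the first $p$ terms of (4.3). By stationarity, the remainder has $L^1$ norm at most $t^p\|\rho_{\delta^pF}\|_{L^1(\mu)}/p!$. This tends to zero for $t<t_0$, which proves (4.3).

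Thus, for $t<t_0$, the conditional law of $\eta_t$ given $\mathcal F_0$ is a function of $\eta_0$. Successive conditioning gives the Markov property at all times. The right side of (4.3) involves only $c^*$ and the model, so $\mu$ determines $Q$. $\square$

Condition (A2) covers Glauber dynamics in every dimension and at every positive temperature, and nonreversible dynamics such as Toom's model with positive noise. Condition (A3) covers the activity of the East and Fredrickson–Andersen models and of Kawasaki dynamics. The next example shows that locality in mean cannot be improved to continuity.

EXAMPLE 4.5. Take symmetric simple exclusion on $\mathbb Z$, with $g=0$, $f=1_{\{\eta(0)\ne\eta(1)\}}$ and $k=1$. Then $v=0$. On a ring of length $L$ we have $\lambda\sim2L/\pi$, and

$$
\Psi=\prod_{y<z}\big|\sin\big(\pi(y-z)/L\big)\big|,
$$

the product being over occupied sites (cf. [19]). The driven rates add up to $\lambda$, so a limit $\mu$ charges the event $\eta(0)=1$, $\eta(1)=0$. Almost every such $\eta$ has infinitely many particles and holes.

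Let $j$ be the jump from $0$ to $1$. By the proof of Lemma 4.4, moving another particle from $y$ to $z\ne0,1$ multiplies $c_j^*$ by $|1-1/z|/|1-1/y|$. Compare two finite rearrangements of $\eta$. In the first, $[-m,-1]$ is full and $[2,m]$ is empty; in the second, the reverse holds. If the particle number is compensated far enough away, the ratio of the two rates is close to $m(m+1)$.

Now $c_j^*(\eta)c_j^*(\eta+j)=1$, so an essential upper bound on $c_j^*$ would also give a positive lower bound. By (4.6) both bounds would hold at these rearrangements, which is impossible for large $m$. So $c_j^*$ is essentially unbounded and has no continuous version.

**5. Representation of $\psi$ and the dynamical phases.** Call $(\mu,q)$ *admissible* if $\mu$ is a translation invariant probability measure, the rates $q_j\ge0$ are covariant and $\mu$-integrable, and

$$
\int\sum_jq_j(\eta)\big[F(\eta+j)-F(\eta)\big]\,d\mu=0\qquad\text{for all local }F. \tag{5.1}
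$$

Define

$$
\mathcal J_k(\mu,q)=\int\Big(kf+\sum_{j\in\mathcal M_0}\big[kg_jq_j-\ell(q_j,c_j)\big]\Big)d\mu=\int\Big(G-\sum_{j\in\mathcal M_0}\ell(q_j,b_j)\Big)d\mu.
$$

We call $\mu$ a *phase at $k$* if some admissible $(\mu,q)$ maximizes $\mathcal J_k$.

THEOREM 5.1. *We have $\psi(k)=\max\mathcal J_k$. Every maximizer satisfies $q=c^*$ $\mu$-a.e. and*

$$
\int\Big(v+\sum_{j\in\mathcal M_0}c_j^*\Big)d\mu=\psi(k). \tag{5.2}
$$

*The phases are exactly the marginals of the limit processes at $k$.*

PROOF. By translation invariance, (5.1) with $F=w_R$ says that $\int\sum_{\mathcal M_0}q_jD_jw_R\,d\mu=0$. Consequently, whenever $\mathcal J_k(\mu,q)>-\infty$,

$$
\mathcal J_k(\mu,q)+\sum_{j\in\mathcal M_0}\int\ell(q_j,c_j^R)\,d\mu=\int G_R\,d\mu\le\psi(k)+\varepsilon_R. \tag{5.3}
$$

Thus $\mathcal J_k\le\psi(k)$. In case of equality, $c_j^R\to q_j$ in $L^1(\mu)$ as in Lemma 3.2. Then $q=c^*$ almost everywhere, and (5.3) gives (5.2).

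Let $\mu$ be the marginal of a limit process. By Theorem 3.3, $(\mu,c^*)$ is admissible. We have

$$
\int\ell(c_j^*,b_j)\,d\mu=\sup_{\phi\text{ local}}\int\big[c_j^*\phi-b_j(e^\phi-1)\big]d\mu.
$$

By (3.2) and (3.4), $\langle q_j\phi\rangle_n\to\int c_j^*\phi\,d\mu$ along the defining subsequence. So the left side is at most $\liminf_n\langle\ell(q_j,b_j)\rangle_n$. Now (3.1) gives $\mathcal J_k(\mu,c^*)\ge\psi(k)$.

Conversely, let $\mu$ be a phase. In the open box $\Lambda_n$, give a move $i$ the rate

$$
E_\mu\Big[\sum_{j:\ j|_{\Lambda_n}=i}c_j^*\ \Big|\ \eta|_{\Lambda_n}\Big].
$$

By (5.1), the marginal of $\mu$ on $\Lambda_n$ is invariant for these rates. Let $Q_n$ be the stationary chain. By Jensen's inequality, a bulk move $j$ contributes at most $\int\ell(c_j^*,b_j)\,d\mu$ to the entropy rate relative to $P^U$ with $U=0$. A boundary move contributes $O(1)$, because $c_j^*\log c_j^*$ is integrable. Then (3.3) gives

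$$
\operatorname{Ent}(Q_n|P_n^k)\le V_n\big(\psi(k)-\mathcal J_k(\mu,c^*)+o(1)\big)=o(V_n).
$$

So $Q_n$ is optimal, and its limit processes have marginal $\mu$. $\square$

COROLLARY 5.2. (i) *The subdifferential of $\psi$ is*

$$
\partial\psi(k)=\Big\{\int\Big(f+\sum_{j\in\mathcal M_0}g_jc_j^*\Big)d\mu:\ \mu\text{ is a phase at }k\Big\}.
$$

*In particular, if $\psi$ is not differentiable at $k$, then two phases are distinguished by a local function of the configuration at a single time.*

(ii) *Under* (A2), *the limit processes at $k$ correspond one to one to the phases, and all are Markov with the transition rule* (4.3). *If the phase is unique, the conditioned, tilted and driven ensembles of Lemma* 3.1 *converge to the same Markov process.*

PROOF. Admissibility does not depend on $k$, and $\mathcal J_k$ is affine in $k$. So each integral in (i) is a subgradient.

Conversely, let $a\in\partial\psi(k)$, and let $k_n$ minimize

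$$
k'\longmapsto V_n^{-1}\log Z_n(k')-ak'+(k'-k)^2.
$$

Then $k_n\to k$, and the mean of $A/V_n$ under $P_n^{k_n}$ tends to $a$. Pass to a limit process. By (3.2), (3.4) and the uniform integrability given by (3.1), this mean also tends to the integral in (i).

Part (ii) follows from Theorems 3.3, 4.1 and 5.1. $\square$

## REFERENCES

[1] Aldous, D. (1978). Stopping times and tightness. *Ann. Probab.* **6** 335–340.

[2] Bratteli, O. and Robinson, D. W. (1997). *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. Springer, Berlin.

[3] Chabane, L., Lazarescu, A. and Verley, G. (2021). Effective Hamiltonians and Lagrangians for conditioned Markov processes at large volume. arXiv:2109.06830.

[4] Chetrite, R. and Touchette, H. (2015). Nonequilibrium Markov processes conditioned on large deviations. *Ann. Henri Poincaré* **16** 2005–2057.

[5] Chetrite, R. and Touchette, H. (2015). Variational and optimal control representations of conditioned and driven processes. *J. Stat. Mech.* P12001.

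[6] Dai Pra, P. (1993). Space-time large deviations for interacting particle systems. *Comm. Pure Appl. Math.* **46** 387–422.

[7] Dai Pra, P., Roelly, S. and Zessin, H. (2002). A Gibbs variational principle in space-time for infinite-dimensional diffusions. *Probab. Theory Related Fields* **122** 289–315.

[8] Donsker, M. D. and Varadhan, S. R. S. (1975). On a variational formula for the principal eigenvalue for operators with maximum principle. *Proc. Natl. Acad. Sci. USA* **72** 780–783.

[9] Föllmer, H. (1973). On entropy and information gain in random fields. *Z. Wahrsch. Verw. Gebiete* **26** 207–217.

[10] Garrahan, J. P., Jack, R. L., Lecomte, V., Pitard, E., van Duijvendijk, K. and van Wijland, F. (2007). Dynamical first-order phase transition in kinetically constrained models of glasses. *Phys. Rev. Lett.* **98** 195702.

[11] Goldstein, S., Kuik, R. and Schlijper, A. G. (1990). Entropy and global Markov properties. *Comm. Math. Phys.* **126** 469–482.

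[12] Israel, R. B. (1986). Some examples concerning the global Markov property. *Comm. Math. Phys.* **105** 669–673.

[13] Jack, R. L. and Sollich, P. (2010). Large deviations and ensembles of trajectories in stochastic models. *Prog. Theor. Phys. Suppl.* **184** 304–317.

[14] Jack, R. L. and Sollich, P. (2015). Effective interactions and large deviations in stochastic processes. *Eur. Phys. J. Special Topics* **224** 2351–2367.

[15] Jacod, J. (1975). Multivariate point processes: predictable projection, Radon–Nikodym derivatives, representation of martingales. *Z. Wahrsch. Verw. Gebiete* **31** 235–253.

[16] Kaise, H. and Sheu, S.-J. (2006). On the structure of solutions of ergodic type Bellman equation related to risk-sensitive control. *Ann. Probab.* **34** 284–320.

[17] Kirkwood, J. R. and Thomas, L. E. (1983). Expansions and phase transitions for the ground state of quantum Ising lattice systems. *Comm. Math. Phys.* **88** 569–580.

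[18] Léonard, C. (2012). Girsanov theory under a finite entropy condition. In *Séminaire de Probabilités XLIV*. *Lecture Notes in Math.* **2046** 429–465. Springer, Heidelberg.

[19] Popkov, V., Schütz, G. M. and Simon, D. (2010). ASEP on a ring conditioned on enhanced flux. *J. Stat. Mech.* P10007.
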